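# Localized stem structures of arbitrary order and sharp amplitude bounds in N-soliton solutions for the asymmetric Nizhnik–Novikov–Veselov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large phase shift between two line solitons opens their crossing into a finite wave segment, called a stem. For the asymmetric Nizhnik–Novikov–Veselov system, the endpoints, lengths and extreme values of stems have been obtained for two solitons and for certain resonant three-solitons. We treat every soliton number $N$. We give a necessary and sufficient condition for a prescribed stem to occur, an exact formula for its maximal length, and an explicit error bound for its profile. A quasi-resonant stem may involve arbitrarily many solitons, but its wave vector always has one of three forms. We then prove sharp amplitude bounds on the whole of space-time. The component $u$ is never amplified: $\sup|u|=\frac12\max_j|k_jp_j|$. The component $v$ satisfies $|v|\le\frac12(k_1+k_2)^2$, where $k_1,k_2$ are the two largest of the $|k_j|$. Thus the limiting height of a strongly quasi-resonant two-soliton stem is never exceeded, however many solitons collide.

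## 1. Introduction

Exact solutions of integrable equations allow nonlinear wave interactions to be followed in detail. Hirota's bilinear method [1] is well suited to this purpose, since it represents a multi-soliton by a finite sum of exponentials. In two space dimensions, a pair of line solitons can meet in three ways:

- With a moderate phase shift, the crests cross in an X-shaped pattern.
- With an infinite phase shift, the collision is resonant and the pattern is Y-shaped [2].
- With a large finite phase shift, the collision is quasi-resonant, and two V-shaped waves are joined by a stem. Such patterns have been observed on flat beaches [3].

We consider the asymmetric Nizhnik–Novikov–Veselov (ANNV) system [4],

$$
u_t+u_{xxx}=3(uv)_x,\qquad u_x=v_y. \tag{1}
$$

Yuan, Rao, He and Cheng [5] found the asymptotic forms, endpoints, lengths and midpoint values of its quasi-resonant two-soliton stems, and proposed the extension to higher-order solitons. Yuan, He and Cheng then analysed doubly resonant three-solitons for large $|t|$ [6], as well as the corresponding two- and three-soliton problems for the Kadomtsev–Petviashvili (KP) equation [7, 8].

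For KP, general soliton patterns are described by comparing dominant exponentials [9, 10, 11], and we adopt that viewpoint. The regularity of the related Pfaffian solitons of the BKP equation is studied in [12].

Dominant exponentials do not determine the height of a wave where several crests meet. Biondini et al. [13] raised the problem of finding the maximal amplitude of a general multi-soliton of KP. Chang [14] bounded the stem height in a Mach-type solution of the Novikov–Veselov equation. Sharp bounds for arbitrarily many phases are known in one space dimension, for example for reflectionless KdV potentials [15] and finite-gap solutions of the focusing nonlinear Schrödinger equation [16]. We know of no such bound for (1), and no classification of its stems for general $N$.

This paper has three objectives, each for arbitrary $N$: (1) to decide which stems occur and find their maximal lengths (Theorem 1); (2) to classify the quasi-resonant stems (Theorem 2); (3) to find sharp global bounds for $u$ and $v$ (Theorem 3).

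Section 2 fixes the notation. Sections 3, 4 and 5 treat the three objectives in turn, and Section 6 discusses the results.

## 2. Basic formulas of the N-soliton solutions

Under the transformation

$$
u=-2(\ln f)_{xy},\qquad v=-2(\ln f)_{xx}, \tag{2}
$$

system (1) follows from $D_y(D_t+D_x^3)f\cdot f=0$. Its $N$-soliton solution (see [5]) is

$$
f=\sum_{I\subset\{1,\dots,N\}}e^{\ell_I},\qquad 
\ell_I=\sum_{j\in I}\xi_j+\sum_{\substack{i<j\\ i,j\in I}}A_{ij}, \tag{3}
$$

where

$$
\xi_j=k_jx+p_jy-k_j^3t+\xi_j^0,\qquad 
e^{A_{ij}}=a_{ij}=\frac{(k_i-k_j)(p_i-p_j)}{(k_i+k_j)(p_i+p_j)}.
$$

All parameters are real, $k_jp_j\ne0$, and $0<a_{ij}<\infty$.

Dividing $f$ by $e^{\xi_m}$ leaves $u$ and $v$ unchanged. The quotient is again of the form (3), with $\xi_m$, $A_{im}$ and $\xi_i$ $(i\neq m)$ replaced by $-\xi_m$, $-A_{im}$ and $\xi_i+A_{im}$. We may therefore take every $k_j$ positive. Since $a_{ij}>0$ means $(k_i^2-k_j^2)(p_i^2-p_j^2)>0$, a relabelling gives

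$$
k_1>\dots>k_N>0,\qquad p_j=\sigma_jq_j,\quad \sigma_j=\pm1,\qquad q_1>\dots>q_N>0. \tag{4}
$$

We assume (4) throughout. The $j$-th soliton has amplitude $-k_jp_j/2$ in $u$ and $-k_j^2/2$ in $v$. In $u$ it is dark for $\sigma_j=1$ and bright for $\sigma_j=-1$.

Write $\kappa_j=(k_j,p_j)$ and $\kappa_I=(K_I,P_I)=\sum_{j\in I}\kappa_j$. The numbers $e^{\ell_I}/f$ form a probability distribution on the sets $I$, whose average we denote by $\langle\cdot\rangle$. Then (2) reads

$$
u=-2\operatorname{Cov}(K_I,P_I),\qquad v=-2\operatorname{Var}(K_I)\le0. \tag{5}
$$

**Remark 1.** In [5], the dispersive term is printed as $v_{xxx}$, and the two derivatives in (2) are interchanged. The bilinear equation and the soliton formulas of that paper correspond to (1) and (2) as written here.

## 3. Stem structures generated by the collision of N solitons

### 3.1 Asymptotic form and endpoints

For two distinct sets $I,J$, put

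$$
d=\mathbf 1_J-\mathbf 1_I\in\{0,\pm1\}^N,\qquad V=\{j:d_j\ne0\},\qquad 
\kappa_d=(K_d,P_d)=\sum_jd_j\kappa_j .
$$

Suppose that $\kappa_d\ne0$ and $n=|V|\ge2$. At a fixed time, consider the set

$$
\{(x,y):\ \ell_I=\ell_J>\ell_M\ \text{ for all }M\ne I,J\}. \tag{6}
$$

If it is nonempty, we call it a *stem $S_d$ of order $n$*. For $N=2$, the labels $(1,-1)$ and $(1,1)$ give exactly the segments $AB$ and $CD$ of [5].

The two leading terms of $f$ produce the profile

$$
u_d=-\frac{K_dP_d}{2}\operatorname{sech}^2\frac{\ell_J-\ell_I}{2},\qquad 
v_d=-\frac{K_d^2}{2}\operatorname{sech}^2\frac{\ell_J-\ell_I}{2}.
$$

To estimate its error, define the margin $m=\max(\ell_I,\ell_J)-\max_{M\ne I,J}\ell_M$. The other terms have total probability $\rho\le2^Ne^{-m}$. Conditioning on $\{I,J\}$ and on its complement gives

$$
\operatorname{Cov}=(1-\rho)\operatorname{Cov}_0+\rho\operatorname{Cov}_1+\rho(1-\rho)\,\Delta K\,\Delta P,
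$$

where $\Delta K,\Delta P$ are the differences of the conditional means. The values $K_M$ and $P_M$ lie in intervals of lengths $K_*=\sum k_j$ and $P_*=\sum q_j$. Hence both conditional covariances have modulus at most $K_*P_*/4$, and $|\Delta K\Delta P|\le K_*P_*$. The variance is treated in the same way. By (5), at every point,

$$
|u-u_d|\le3\cdot2^NK_*P_*e^{-m},\qquad |v-v_d|\le3\cdot2^NK_*^2e^{-m}. \tag{7}
$$

Parametrize the trajectory $\ell_I=\ell_J$ as $\mathbf r_0(t)+s\mathbf e$, where $\mathbf r_0(t)$ is its point nearest the origin and $\mathbf e=(-P_d,K_d)/|\kappa_d|$. On this line,

$$
\ell_I-\ell_M=b_M(t)-\nu_Ms,\qquad \nu_M=(\kappa_M-\kappa_I)\cdot\mathbf e,
$$

with $b_M$ affine in $t$. Whenever the stem is present, its endpoints are therefore

$$
s_-(t)=\max_{\nu_M<0}\frac{b_M(t)}{\nu_M},\qquad 
s_+(t)=\min_{\nu_M>0}\frac{b_M(t)}{\nu_M}. \tag{8}
$$

### 3.2 Existence and maximal length

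For a nonempty proper subset $T\subset V$, define

$$
c_d(T)=\sum_{i\in T,\ j\in V\setminus T}d_id_jA_{ij},\qquad 
w_T=\sum_{j\in T}d_j\kappa_j,\qquad \lambda_d=\min_Tc_d(T).
$$

The number $\lambda_d$ takes over the role played by the phase shift when $N=2$.

Put $\Gamma_T=\ell_I-\ell_{I\triangle T}$. Since $\ell_M$ is quadratic in $\mathbf 1_M$,

$$
\ell_I+\ell_J-\ell_{I\triangle T}-\ell_{I\triangle(V\setminus T)}=c_d(T).
$$

On the trajectory this becomes $\Gamma_T+\Gamma_{V\setminus T}=c_d(T)$. Both summands are positive on a stem, so there

$$
0<\Gamma_T<c_d(T),\qquad m\le\lambda_d/2. \tag{9}
$$

In particular, $\lambda_d>0$. The slope of $\Gamma_T$ along the trajectory has modulus $|w_T\times\kappa_d|/|\kappa_d|$. The length of the stem is therefore at most

$$
L_d=|\kappa_d|\,\min_T\frac{c_d(T)}{|w_T\times\kappa_d|}, \tag{10}
$$

where a zero denominator gives $+\infty$. This number is finite unless all the $\kappa_j$, $j\in V$, are parallel.

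Conversely, let $\lambda_d>0$. Take $I=\{j:d_j=-1\}$, $J=\{j:d_j=1\}$, and

$$
\xi_j^0=-\frac12\sum_{i\in V\setminus\{j\}}A_{ij}\quad(j\in V),\qquad 
\xi_j^0=-R\quad(j\notin V).
$$

At $x=y=t=0$, every $M\subset V$ satisfies

$$
\ell_M=-\frac12\sum_{i\in M,\ j\in V\setminus M}A_{ij}=\ell_{V\setminus M}.
$$

Thus the origin lies on the trajectory, and $\Gamma_T=\Gamma_{V\setminus T}=c_d(T)/2$ there. Along the trajectory at $t=0$,

$$
\Gamma_T=\tfrac12c_d(T)-s\,w_T\cdot\mathbf e .
$$

These functions are all positive precisely when $|s|<L_d/2$. The exponents $\ell_M$ with $M\not\subset V$ tend to $-\infty$ as $R\to\infty$, uniformly on bounded sets. We have proved the following.

**Theorem 1.** *Let $d$ have order at least two, with $\kappa_d\ne0$. A stem $S_d$ occurs for some choice of the phases $\xi_j^0$ if and only if $\lambda_d>0$. In that case, the supremum of its length over all phases and times is $L_d$, and it is attained when finite. The largest possible margin on the stem is $\lambda_d/2$.*

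For $d=(1,\pm1,0,\dots,0)$, formula (10) becomes

$$
L_d=\left|\frac{\ln a_{12}}{k_1p_2-k_2p_1}\right|\sqrt{(k_1\pm k_2)^2+(p_1\pm p_2)^2}.
$$

These are the two length formulas of [5]. Theorem 1 shows that additional solitons can never lengthen these stems.

**Remark 2.** We have $\Gamma_{\{j\}}=-d_j\xi_j+\text{const}$. If the vectors $(k_j,p_j,k_j^3)$, $j\in V$, span $\mathbb R^3$, then (9) confines the stem to a bounded region of space-time. Stems of order at least three therefore generically have a finite lifetime.

## 4. Stem structures generated by quasi-resonant collisions

By Theorem 1, two exponentials can dominate a stem by a large margin exactly when $\lambda_d$ is large. We call such stems quasi-resonant and now determine their wave vectors. The argument pairs opposite charges into dipoles, a familiar device for Coulomb gases.

For $j\in V$, put $X_j=d_jk_j$ and $Y_j=d_jp_j$. Then

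$$
d_id_jA_{ij}=\ln\left|\frac{X_i-X_j}{X_i+X_j}\right|+\ln\left|\frac{Y_i-Y_j}{Y_i+Y_j}\right|,
$$

and correspondingly $c_d=c^k+c^p$. Let $\delta_{ij}=|\ln(k_i/k_j)|$ and $g(\delta)=\ln\coth(\delta/2)$. The function $g$ is positive and decreasing. The first logarithm above equals $g(\delta_{ij})$ if $X_iX_j<0$, and $-g(\delta_{ij})$ otherwise.

Among the pairs with $X_iX_j<0$, remove one with the smallest $\delta_{ij}$. Repeat until no such pair remains. We call the removed pairs *$k$-links*. Their lengths $\delta_{ij}$ are nondecreasing in the order of removal. Define *$p$-links* in the same way from the $Y_j$.

Suppose that $T$ splits none of the first $h$ $k$-links, and let $W$ be the set left after these links are removed. We claim that

$$
c^k(T)\le\frac{n^2}{8}\ln2+|W\cap T|\,|W\setminus T|\,g(\delta), \tag{11}
$$

where $\delta$ is the length of the next $k$-link. If there is no next link, the last term is omitted.

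To see this, take one of the first $h$ links, $\{i,i'\}$, and an index $j$ on the other side of the cut which is still present when that link is removed. Name the members of the link so that $X_{i'}X_j<0$. Minimality gives $\delta_{ii'}\le\delta_{i'j}$, and hence $\delta_{ij}\le2\delta_{i'j}$. The pairs $\{i,j\}$ and $\{i',j\}$ together contribute at most

$$
g(\delta_{i'j})-g(2\delta_{i'j})=\ln(1+\operatorname{sech}\delta_{i'j})<\ln2 .
$$

There are at most $|T||V\setminus T|/2\le n^2/8$ such groups, and they exhaust the pairs across the cut that do not lie in $W$. A pair in $W$ contributes at most $g(\delta)$, and contributes negatively if no link remains. This proves (11). The same estimate holds for $c^p$.

Now assume $\lambda_d>\frac{n^2}{4}\ln2$, and form the graph on $V$ whose edges are the links of both kinds. Each vertex meets at most one link of each kind. If $T\ne V$ were a connected component, (11) would give $c_d(T)\le\frac{n^2}4\ln2$. The graph is therefore a single alternating path or a single alternating cycle. Order all its links by length, consistently with the two removal orders.

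*Path.* Delete the last link, of length $\delta$, and let $T$ be one of the two resulting pieces. For that kind of link, $W$ consists of the deleted pair and at most the two ends of the path, so $|W|\le4$. No link of the other kind is split. Hence

$$
\lambda_d\le\frac{n^2}4\ln2+4g(\delta). \tag{12}
$$

*Cycle.* Delete the last two links, let $\delta$ be the smaller of their lengths, and let $T$ be one of the two pieces. If the two links have the same kind, apply (11) with $|W|=4$. Otherwise apply it to each kind with $|W|=2$. In both cases (12) holds. Restoring the shorter link gives a path.

In either case we obtain an alternating path through all of $V$ whose links have length at most $\delta$. By (12),

$$
\tanh(\delta/2)=e^{-g(\delta)}\le\varepsilon,\qquad 
\varepsilon:=2^{n^2/16}e^{-\lambda_d/4}.
$$

On each $k$-link of this path, $|X_i+X_j|\le\varepsilon(k_i+k_j)$. On each $p$-link, $|Y_i+Y_j|\le\varepsilon(q_i+q_j)$. Thus all terms in $K_d=\sum X_j$ and $P_d=\sum Y_j$ nearly cancel, except for two at the ends of the path.

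**Theorem 2.** *Suppose $\lambda_d>\frac{n^2}4\ln2$. Then $V$ can be arranged in a chain whose consecutive members satisfy, alternately,*

$$
|d_ik_i+d_jk_j|\le\varepsilon(k_i+k_j)\quad\text{and}\quad |d_ip_i+d_jp_j|\le\varepsilon(q_i+q_j).
$$

*With $a,b$ its suitably ordered ends, $(K_d,P_d)$ differs from one of the wave vectors in Table 1 by at most $n\varepsilon k_1$ in the first component and $n\varepsilon q_1$ in the second.*

**Table 1.** Limiting physical quantities of the quasi-resonant stems.

| Type | Order | Wave vector | Amplitude of $u$ | Amplitude of $v$ |
|---|---|---|---|---|
| I | even | $(d_ak_a+d_bk_b,\ 0)$ | $0$ | $-\frac12(d_ak_a+d_bk_b)^2$ |
| II | even | $(0,\ d_ap_a+d_bp_b)$ | $0$ | $0$ |
| III | odd | $(d_ak_a,\ d_bp_b)$ | $-\frac12d_ad_bk_ap_b$ | $-\frac12k_a^2$ |

Each type occurs at every order of the stated parity. Mark the pairs $\{j,j+1\}$, $1\le j<n$, alternately as $k$-links and $p$-links. Set $k_n=q_n=1$ and, for small $\eta>0$, choose the parameters as follows:

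- At a $k$-link, take $k_j-k_{j+1}=\eta$, $q_j-q_{j+1}=1$ and $d_{j+1}=-d_j$.
- At a $p$-link, take $k_j-k_{j+1}=1$, $q_j-q_{j+1}=\eta$ and $d_{j+1}\sigma_{j+1}=-d_j\sigma_j$.

Then $d_id_jA_{ij}=\ln(1/\eta)+O(1)$ for neighbours, and it is $O(1)$ for all other pairs. Hence $\lambda_d=\ln(1/\eta)+O(1)$, and $L_d\ge\lambda_d/\sum_{j\in V}|\kappa_j|\to\infty$.

For example, let $k>k'>0$ and $q>q'>0$, and take

$$
(k_1,k_2,k_3)=(k+\eta,k,k'),\qquad (p_1,p_2,p_3)=(q,q'+\eta,q'),\qquad d=(1,-1,1).
$$

Formula (10) gives

$$
L_d=\frac{\sqrt{k'^2+q^2}}{\max\{q(k-k'),\,k'(q-q')\}}\,\ln\frac1\eta+O(1).
$$

The $u$-amplitude of this stem tends to $-k'q/2\ne0$. For the two-soliton stems of [5], it always tends to zero.

**Remark 3.** The exponent $1/4$ in $\varepsilon$ is optimal. Take $k_j=1+(4-j)\eta$, $(p_j)=(2+\eta^5,-2,1+\eta^5,-1)$ and $d=(1,1,-1,-1)$. Up to bounded terms, $d_id_jA_{ij}$ equals $4\ln(1/\eta)$ for the pairs $\{1,2\}$ and $\{3,4\}$, and $\ln(1/\eta)$ for the other four pairs. Thus $\lambda_d=4\ln(1/\eta)+O(1)$. For small $\eta$, the vector $\kappa_d=(4\eta,0)$ has distance at least $\eta$ from every vector in Table 1.

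## 5. Extreme values of the N-soliton solutions

Table 1 suggests the bounds $k_1q_1/2$ and $(k_1+k_2)^2/2$ for limiting stems. We now prove them at every point, without any asymptotic assumption.

The two polynomials used below are the numerators of a Baker–Akhiezer function of Veselov–Novikov type [17] on a degenerate curve. The sign argument in Section 5.2 is related to the rule of one divisor point per oval for real KP solutions [18]. Everything needed is derived directly from (3).

### 5.1 Trace formulas

Set $k_{N+1}=q_{N+1}=0$ and $E_j=e^{\xi_j}$. Call a pair of real polynomials $(\Phi,\Psi)$ *matched* if there are real numbers $\alpha_j,\beta_j$ $(1\le j\le N)$ and $\gamma$ such that

$$
\begin{aligned}
\Phi(k_j)&=2k_j\alpha_j\prod_{i\ne j}(k_j+k_i),&
\Psi(-p_j)&=(-1)^N2p_jE_j\alpha_j\prod_{i\ne j}(p_j-p_i),\\
\Psi(p_j)&=2p_j\beta_j\prod_{i\ne j}(p_j+p_i),&
\Phi(-k_j)&=(-1)^N2k_jE_j\beta_j\prod_{i\ne j}(k_j-k_i),\\
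\Phi(0)&=\gamma\prod_ik_i,&\Psi(0)&=\gamma\prod_ip_i .
\end{aligned} \tag{13}
$$

All products run over indices in $\{1,\dots,N\}$.

Let $s_i=1$ for $i\in I$ and $s_i=-1$ otherwise. Our first pair is

$$
\Phi_1(z)=\Big\langle\prod_i(z-s_ik_i)\Big\rangle,\qquad 
\Psi_1(z)=\Big\langle\prod_i(z-s_ip_i)\Big\rangle .
$$

Only sets not containing $j$ contribute to $\Phi_1(k_j)$ and $\Psi_1(p_j)$. Only sets containing $j$ contribute to $\Phi_1(-k_j)$ and $\Psi_1(-p_j)$. Using $e^{\ell_{I\cup\{j\}}}=E_je^{\ell_I}\prod_{i\in I}a_{ij}$ for $j\notin I$, we obtain (13) with

$$
\alpha_j=\frac1f\sum_{I\not\ni j}e^{\ell_I}\prod_{i\in I}\frac{k_j-k_i}{k_j+k_i},\qquad
\beta_j=\frac1f\sum_{I\not\ni j}e^{\ell_I}\prod_{i\in I}\frac{p_j-p_i}{p_j+p_i},\qquad
\gamma=\langle(-1)^{|I|}\rangle .
$$

Differentiating these relations in $y$ shows that the second pair

$$
\Phi_2=\partial_y\Phi_1,\qquad \Psi_2=(\partial_y+z)\Psi_1
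$$

is also matched, with coefficients $\partial_y\alpha_j$, $(\partial_y+p_j)\beta_j$ and $\partial_y\gamma$.

For a matched pair, define two rational functions of $\zeta=z^2$:

$$
F(\zeta)=\frac{(-1)^N\Phi(z)\Phi(-z)}{\zeta\prod_i(\zeta-k_i^2)},\qquad 
G(\zeta)=\frac{(-1)^N\Psi(z)\Psi(-z)}{\zeta\prod_i(\zeta-q_i^2)}.
$$

By (13), they have the same residues at corresponding poles:

$$
\operatorname*{Res}_{\zeta=k_j^2}F=\operatorname*{Res}_{\zeta=q_j^2}G=r_j,\qquad 
r_j=4E_j\alpha_j\beta_j\ \ (j\le N),\qquad r_{N+1}=\gamma^2 .
$$

Write $h_0=0$ and $h_j=r_1+\dots+r_j$. Summation by parts gives

$$
\sum_{i=1}^{N+1} r_ik_i^2=\sum_{j=1}^Nh_j(k_j^2-k_{j+1}^2).
$$

To expand at infinity, put $Z=\sum s_ik_i=2K_I-K_*$. Then $\operatorname{Var}Z=-2v$, $\partial_y\langle Z\rangle=-u$, and

$$
\Phi_1=z^N-\langle Z\rangle z^{N-1}+\tfrac12\Big(\langle Z^2\rangle-\sum k_i^2\Big)z^{N-2}+\cdots .
$$

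For the first pair it follows that $F=\zeta^{-1}-2v\zeta^{-2}+O(\zeta^{-3})$ and $G(\infty)=0$. Comparison with the partial fraction expansion gives

$$
h_{N+1}=1,\qquad -2v=\sum_{j=1}^Nh_j(k_j^2-k_{j+1}^2)\qquad\text{(first pair)}. \tag{14}
$$

For the second pair, $\Phi_2=uz^{N-1}+\cdots$, and $\Psi_2$ is monic of degree $N+1$. Thus $F=-u^2\zeta^{-2}+O(\zeta^{-3})$ and $G(\infty)=-1$. Hence

$$
h_{N+1}=0,\qquad -u^2=\sum_{j=1}^Nh_j(k_j^2-k_{j+1}^2)\qquad\text{(second pair)}. \tag{15}
$$

It remains to bound the partial sums $h_j$.

We may assume that all the residues are nonzero. Indeed, $u$, $v$ and the $r_j$ are rational functions of $E_1,\dots,E_N$ whose denominators are powers of $f$. Setting $E_i=0$ for $i\ne j$ gives $\alpha_j=\beta_j=1/(1+E_j)$ and $\gamma=(1-E_j)/(1+E_j)$ for the first pair. This shows that no residue of either pair vanishes identically. The assumption therefore holds on a dense set of positive $E_1,\dots,E_N$, and non-strict inequalities for $u,v$ extend from that set by continuity.

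### 5.2 A maximum principle for the partial sums

For $1\le j\le N$, call $(k_{j+1}^2,k_j^2)$ the $j$-th gap of $F$, and $(q_{j+1}^2,q_j^2)$ the $j$-th gap of $G$.

Define a step function $H_k$ equal to $h_j$ on the $j$-th gap of $F$, to $0$ on $(k_1^2,\infty)$, and to $h_{N+1}$ on $(-\infty,0)$. Define $H_q$ in the same way from the $q_j$. For $\zeta$ in the respective $j$-th gap, integration of each jump gives

$$
F(\zeta)=\int_{\mathbb R}\frac{H_k(s)-h_j}{(s-\zeta)^2}\,ds,\qquad 
G(\zeta)=G(\infty)+\int_{\mathbb R}\frac{H_q(s)-h_j}{(s-\zeta)^2}\,ds. \tag{16}
$$

The integrands vanish near $s=\zeta$. If $h_j$ is a largest or smallest partial sum, both integrals have a definite sign. The following lemma supplies zeros to set against that sign.

**Lemma.** *Suppose that $r_{j+1}>0$, or that $j<N$ and $\sigma_{j+1}=\sigma_j$. Then $F$ or $G$ has a zero in its $j$-th gap.*

*Proof.* Put $\pi_j=\sigma_1\cdots\sigma_{j-1}$ and $\alpha_{N+1}=\beta_{N+1}=\gamma$. By (4), the factor $p_j-p_i$ has sign $-\sigma_i$ for $i<j$ and sign $\sigma_j$ for $i>j$. The factor $p_j+p_i$ has sign $\sigma_i$ for $i<j$ and sign $\sigma_j$ for $i>j$. Therefore (13) gives $\operatorname{sgn}\Phi(k_j)=\operatorname{sgn}\alpha_j$ and, for $\theta=\pm1$,

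$$
\operatorname{sgn}\Psi(\theta q_j)=\pi_j\theta^{N-j+1}\times
\begin{cases}\operatorname{sgn}\alpha_j,&\theta=-\sigma_j,\\ \operatorname{sgn}\beta_j,&\theta=\sigma_j.\end{cases}
$$

These formulas also hold at the index $N+1$, with either choice of $\sigma_{N+1}$.

Choose $\theta=-\sigma_j$. If $r_{j+1}>0$, then $\alpha_{j+1}$ and $\beta_{j+1}$ have the same sign. If $\sigma_{j+1}=\sigma_j$, then $\theta=-\sigma_{j+1}$. Under either hypothesis,

$$
\operatorname{sgn}\Psi(\theta q_j)=-\pi_{j+1}\theta^{N-j}\operatorname{sgn}\alpha_j,\qquad 
\operatorname{sgn}\Psi(\theta q_{j+1})=\pi_{j+1}\theta^{N-j}\operatorname{sgn}\alpha_{j+1}.
$$

Consequently,

$$
\Phi(k_j)\,\Phi(k_{j+1})\,\Psi(\theta q_j)\,\Psi(\theta q_{j+1})<0 .
$$

So $\Phi$ changes sign between $k_{j+1}$ and $k_j$, or $\Psi$ changes sign between $\theta q_{j+1}$ and $\theta q_j$. Squaring the resulting zero proves the lemma. ∎

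### 5.3 The bound for $u$

Use the second pair, for which $h_0=h_{N+1}=0$. Let $-\mu=\min_jh_j$, and suppose $\mu>0$. The minimum is attained at an index $1\le j\le N$, and $r_{j+1}=h_{j+1}-h_j>0$.

By (16), $F$ is positive throughout its $j$-th gap. The lemma then gives a zero $\zeta\in(0,q_1^2)$ of $G$ in its $j$-th gap. Since $G(\infty)=-1$, $H_q+\mu\ge0$, and $H_q=0$ outside $[0,q_1^2]$,

$$
1=\int_{\mathbb R}\frac{H_q(s)+\mu}{(s-\zeta)^2}\,ds
\ \ge\ \mu\left(\frac1\zeta+\frac1{q_1^2-\zeta}\right)\ \ge\ \frac{4\mu}{q_1^2}.
$$

Thus every $h_j\ge-q_1^2/4$, which is also true if $\mu=0$. Formula (15) yields

$$
u^2\le\frac{k_1^2q_1^2}{4}. \tag{17}
$$

### 5.4 The bounds for $v$

Use the first pair, for which $h_0=0$, $h_{N+1}=1$ and $G(\infty)=0$. Suppose that the minimum of the partial sums is negative and is attained at $j$. Then $r_{j+1}>0$, while (16) makes both $F$ and $G$ positive in their $j$-th gaps. This contradicts the lemma, so every $h_j\ge0$.

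For $b>0$, evaluate $\zeta F(\zeta)$ at $\zeta=-b^2$ and sum by parts:

$$
0\le\frac{|\Phi_1(\mathrm ib)|^2}{\prod_i(b^2+k_i^2)}
=1-\sum_{j=1}^N\frac{r_jk_j^2}{b^2+k_j^2}
=1-\sum_{j=1}^N\frac{b^2\,h_j\,(k_j^2-k_{j+1}^2)}{(b^2+k_j^2)(b^2+k_{j+1}^2)} .
$$

For $N\ge2$, choose $b^2=k_1k_2$. Then for every $j$,

$$
\frac{(b^2+k_j^2)(b^2+k_{j+1}^2)}{b^2}\le\frac{(b^2+k_1^2)(b^2+k_2^2)}{b^2}=(k_1+k_2)^2 .
$$

Since $h_j\ge0$, formula (14) gives

$$
-2v\le(k_1+k_2)^2. \tag{18}
$$

Suppose next that all the $\sigma_j$ are equal. If the maximum of the partial sums exceeded $1$ at an index $j$, then $r_{j+1}<0$. This forces $j<N$, because $r_{N+1}=\gamma^2$. By (16), both $F$ and $G$ would be negative in their $j$-th gaps, again contradicting the lemma. Hence every $h_j\le1$, and

$$
-2v\le k_1^2\qquad\text{if }\sigma_1=\dots=\sigma_N. \tag{19}
$$

### 5.5 Sharpness

The vectors $(k_j,p_j,-k_j^3)$ are pairwise nonparallel. There is therefore a direction in space-time along which $\xi_1$ is constant and every other $\xi_j$ tends to $+\infty$ or $-\infty$. Along lines with this direction, $(u,v)$ converges to the first soliton with a fixed phase shift. Choosing the line on its crest shows that the bounds (17) and (19) are approached by every solution to which they apply.

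For the remaining assertions, we reduce to two solitons by sending the other phases to $-\infty$. At $E_1=E_2=a_{12}^{-1/2}$, formula (5) gives the midpoint value found in [5]:

$$
-2v=\frac{(k_1+k_2)^2\sqrt{a_{12}}+(k_1-k_2)^2}{1+\sqrt{a_{12}}}.
$$

As $p_2\to-p_1$, this tends to $(k_1+k_2)^2$, so (18) is sharp.

Finally, suppose that $\sigma_j\ne\sigma_1$ for some $j$, and retain only the solitons $1$ and $j$. At $E_1=1$, expansion of (2) gives

$$
-2v=k_1^2-\frac{4k_j(k_1-k_j)\,p_j}{p_1+p_j}\,E_j+O(E_j^2).
$$

Since $p_j/(p_1+p_j)<0$, this exceeds $k_1^2$ for small $E_j>0$. We have proved the following.

**Theorem 3.** *Let $(u,v)$ be an $N$-soliton solution (2)–(4), with arbitrary phases. Suprema are taken over $(x,y,t)\in\mathbb R^3$.*

1. *The component $u$ satisfies $\displaystyle\sup|u|=\tfrac12k_1|p_1|$.*
2. *For $N\ge2$, the component $v$ satisfies $-\tfrac12(k_1+k_2)^2\le v\le0$. For every fixed $k_1,\dots,k_N$, this is the best lower bound valid for all admissible $p_j$ and all phases.*
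3. *If the solitons of $u$ are all dark or all bright, then $\sup|v|=\tfrac12k_1^2$. If both kinds are present, then $\sup|v|>\tfrac12k_1^2$ for suitable phases.*

**Remark 4.** Inequalities (17)–(19) pass to pointwise limits, so they also hold for resonant solutions obtained by letting some $a_{ij}$ tend to $0$ or $\infty$. For $p_j=k_j$, the first statement reduces to the classical bound for reflectionless KdV potentials [15].

## 6. Conclusions and discussions

We have extended the description of stems in the ANNV system from two and three solitons to any number of solitons.

- A stem $S_d$ can occur exactly when all the cut sums $c_d(T)$ are positive. Its profile obeys (7), its endpoints are given by (8), and its maximal length is (10).
- A quasi-resonant stem is an alternating chain of near-cancellations in the $k_j$ and the $p_j$. All orders occur, but only the three limiting forms in Table 1 are possible. For bounded wave numbers, only stems of odd order survive in $u$.
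- No collision raises $|u|$ above the amplitude of the tallest soliton. The amplification factor of $v$ is at most $(1+k_2/k_1)^2<4$, independently of $N$. The strongly quasi-resonant two-soliton stem approaches this limit.

Two questions remain open. When dark and bright solitons coexist and all the $p_j$ are fixed, we have bounded $\sup|v|$ but have not computed it. We have also not determined how many stems can be present at the same time.
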